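\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pot}{\mathcal{V}}
\title{General gaugings of $D=5$ ${\cal N}=8$ Supergravity:\\ structure, two--forms and vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The quadratic constraint of maximal $D=5$ supergravity is analysed for an arbitrary embedding tensor in the $\bf 351$. Every gauging is a Scherk--Schwarz reduction of a $D=6$ gauged supergravity, or is defined by a ten--dimensional metric Lie algebra and a spinor, or is a real form of one of four exceptional gaugings. One of the four has a $17$--dimensional gauge group, is rigid, and is not a contraction of $SO(6)$. No gauging has more than twelve self--dual two--forms. Whenever the gauge algebra is not semisimple, all vacua are Minkowski.
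\end{abstract}

\section{Introduction}

The $SO(6)$ gauging of maximal five--dimensional supergravity \cite{GRW,PPV} describes the lowest modes of type IIB theory on $AdS_5\times S^5$, and is a basic tool of holography. It has non--compact versions $SO(p,6-p)$ \cite{GRW}. Their contractions $CSO(p,q,r)$, of interest for domain walls, were gauged by Andrianopoli, Cordaro, Fr\'e and Gualtieri \cite{ACFG}, who left the scalar potential for later work.

De Wit, Samtleben and Trigiante \cite{dWST} then showed that a gauging amounts to a tensor $Z$ in the $\bf 351$ of $E_{6(6)}$ obeying a quadratic constraint. Each solution has a Lagrangian, with $t={\rm rank}\,Z$ self--dual two--forms. (For $CSO(p,q,r)$ this gives $t=12-2r$, in place of the $12-r$ of \cite{ACFG}.) Many solutions are known, and there are criteria for a given one to come from ten or eleven dimensions \cite{Inverso,BHVW,HS}. Duality orbits have been classified in $D=9$ and $D=8$ \cite{DFMR}, but we know of no description of the general solution in $D=5$.

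The vacua are also known only in part. Dall'Agata, Inverso and Partipilo \cite{DIP} searched through the gaugings for vacua with a residual $U(2)$, and found a non--zero cosmological constant only for semisimple groups. No general principle forces this: in $D=4$ the non--semisimple dyonic $ISO(7)$ theory has $AdS$ vacua \cite{DI,GJV}.

Here we treat all gaugings at once, with no assumption on the gauge group or on the symmetry of the vacuum. Under $Spin(5,5)$ the $\bf 27$ splits as $\RR e\oplus S\oplus Q={\bf 1+16+10}$, and $Z\in\Lambda^2{\bf 27}$. A hat denotes Clifford multiplication. The results are the following.

\medskip
\noindent{\bf Theorem 1.} {\it Up to $E_{6(6)}$, every non--zero gauging belongs to at least one of three classes, and all the tensors in these classes solve the constraint.

{\rm (A)} $Z=\theta+m$. Here $\theta\in{\bf 144}\subset S\wedge Q$ is an embedding tensor of $D=6$ maximal supergravity, possibly zero, and $m\in\Lambda^2Q=\so(5,5)$ leaves $\theta$ invariant.

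{\rm (B)} $Z=f+e\wedge\lambda$. Here $f\in\Lambda^2S=\Lambda^3Q$ makes $Q$ a metric Lie algebra with $f_{MNP}f^{MNP}=0$, and $\lambda\in S$ obeys $\hat f\lambda=0$.

{\rm (C)} $Z$ is a real form of one of four gaugings, each unique up to $E_6(\CC)$ and rescaling. These do not belong to {\rm (A)} or {\rm (B)}, and their gauge algebras $\g$ are as follows.}
\begin{equation}\label{table}
\begin{array}{|c|c|c|c|c|}
\hline
 & \hbox{Levi factor of }\g & \hbox{branching of the }{\bf 27} & \dim\g & t\\ \hline
{\rm C1} & \so(6) & {\bf 15}+2\cdot{\bf 6} & 15 & 12\\
{\rm C2} & \sll(2)\oplus\sll(2) & 3\cdot({\bf 3},{\bf 1})+3\cdot({\bf 1},{\bf 3})+({\bf 3},{\bf 3}) & 15 & 12\\
{\rm C3} & \sll(2) & {\bf 5}+7\cdot{\bf 3}+{\bf 1} & 15 & 12\\
{\rm C4} & \sll(2) & {\bf 5}+2\cdot{\bf 4}+3\cdot{\bf 3}+2\cdot{\bf 2}+{\bf 1} & 17 & 10\\ \hline
\end{array}
\end{equation}

\noindent{\bf Theorem 2.} {\it Every gauging has $t\le12$. The complexified Levi factor of $\g$ is $\so(6)$, $\so(5)$ or $\sll(2)^k$ with $0\le k\le3$. The algebra $\g$ is semisimple only in case {\rm C1}, where it is $\so(p,6-p)$ or $\so^*(6)$.}

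\medskip
\noindent{\bf Theorem 3.} {\it If $\g$ is not semisimple, the scalar potential vanishes at each of its critical points on $E_{6(6)}/USp(8)$.}

\medskip
The key point is to look at the vectors and covectors left invariant by $\g$. If there is one, the constraint can be solved directly. If there is none, $\g$ has a simple factor, whose dual sits inside the $\overline{\bf 27}$ in one of very few ways.

The constructions in classes (A) and (B) are known. The first is the twisted circle reduction \cite{SS} of the theories of \cite{BSS}. The second is familiar from half--maximal truncations and from double field theory \cite{DGR,Ozer}. The cases C2 and C3 are group manifold reductions of $D=11$ supergravity. Case C4 is a duality--twisted reduction from $D=8$, of the kind studied in \cite{Ozer2} for non--semisimple groups, and we have not found it in the literature. The main content of Theorem 1 is that the list is complete.

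We do not resolve (A) and (B) into single orbits, nor count the real orbits in (C). Trombone gaugings, which have no action and do admit $AdS_5$ vacua \cite{Varela}, are not considered.

\section{$D=5$ ${\cal N}=8$ supergravity}

In this section we collect what is needed from the theory and from the geometry of the $\bf 27$. Branching rules are taken from \cite{Slansky}.

Let $V$ be the representation of the $27$ vector fields, with invariant cubic form $N$. Polarizing $N$ gives a symmetric product $x\times y\in V^*$, and there is a similar product on $V^*$. With $x^\#=\frac12x\times x$ one has $(x^\#)^\#=N(x)x$. A vector $x\neq0$ has rank one if $x^\#=0$, rank three if $N(x)\ne0$, and rank two otherwise. We use the following standard facts \cite{SV,Asch}, which also hold with $V$ and $V^*$ exchanged.

\begin{itemize}
\item[(i)] $USp(8)$ is transitive on the real lines of rank one. Given such a line $\RR e$, there is a generator $H$ whose charges give
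\begin{equation}\label{grad}
V=\RR e\oplus S\oplus Q={\bf 1}_4+{\bf 16}_1+{\bf 10}_{-2},\qquad
\e_6={\bf 16}_{-3}+({\bf 45}+{\bf 1})_0+\overline{\bf 16}_3 .
\end{equation}
The non--zero products are $e\times Q=S\times S=Q^*$, $S\times Q=S^*$ and $Q\times Q=\RR e^*$. They are given by the metric and the gamma matrices of $Q$. The null vectors of $Q$ have rank one.
\item[(ii)] If $\beta\in V^*$ has rank two, then $e=\beta^\#$ has rank one and $\beta$ is a non--null element of $Q^*=e\times V$.
\item[(iii)] A vector $u$ of rank three has stabilizer $\mathfrak f_4$, under which $V={\bf 1+26}$. The map $y\mapsto u\times y$ is invertible.
\item[(iv)] A subspace $U$ with $U\times U=0$ is called singular, and has dimension at most $6$. Over $\CC$, those of dimension $3$ form one orbit, and so do those of dimension $6$. Their stabilizers are parabolic, with Levi factors $\sll(3)^2\oplus\sll(2)$ and $\sll(6)$.
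\end{itemize}

The gauging is a tensor $Z\in\Lambda^2V$, which we also view as a map $V^*\to V$ with image $W$. Thus $t=\dim W$. The gauge generators $X_x\in\e_6$, $x\in V$, depend linearly and covariantly on $Z$, and they span $\g$. Writing $x\circ y=X_xy$, we normalize eq.~(2.21) of \cite{dWST} so that
\begin{equation}\label{sym}
x\circ y+y\circ x=2Z(x\times y).
\end{equation}
The square of $Z$ lies in
\begin{equation}\label{square}
\Sym^2{\bf 351}={\bf 27+1728+351'+7722+17550+34398},
\end{equation}
and the constraint is the vanishing of its component $\Xi(Z)\in{\bf 27+1728}\subset V\otimes\e_6$. By eq.~(2.24) of \cite{dWST} it has three equivalent forms, each linear in $\Xi$:
\begin{equation}\label{QC}
X_w=0\ \ (w\in W),\qquad X_x\cdot Z=0,\qquad [X_x,X_y]=X_{x\circ y}.
\end{equation}
So $W$ is a symplectic $\g$--module, contained in $K=\ker X$, and $V/K\simeq\g$. By (\ref{sym}), $\g$ acts trivially on $K/W$. If $\g\ne[\g,\g]$, then $V\circ V\ne V$, so that $\g$ fixes a non--zero covector.

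We need one more consequence of the constraint:
\begin{equation}\label{trace}
\tr_V(X_xX_y)=3\,\tr_W(X_xX_y).
\end{equation}
Indeed $X_x$ agrees on $W$ with $2Z(x\times\cdot\,)$, whose image lies in $W$. Hence both traces are quadratic covariants of $Z$ with values in $\Sym^2V^*={\bf 27+351'}$. By (\ref{square}) and the constraint, both are multiples of the same $\bf 351'$. The ratio is read off from a non--degenerate $Z=m\in\Lambda^2Q$. There $X_v=0$ for $v\in Q$ by charge counting, $W=Q$, and (\ref{sym}) gives $X_e=2m$. Finally $\tr_S=2\,\tr_Q$ on $\so(10)$.

Let $I$ be the Dynkin index with respect to a simple subalgebra of $\g$, equal to $1$ on the defining representation of $\sll(n)$. The $\bf 27$ of $\e_6$ has index $6$, so $I(V)$ is a multiple of $6$. From (\ref{trace}) we get
\begin{equation}\label{index}
I(V)=3I(W),\qquad I(\g)=2I(W),\qquad I(W)\ \hbox{even},\qquad \dim\g+\dim W\le27 .
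\end{equation}

The scalars define a positive metric on $V$. In an orthonormal basis $x_a$ the potential is, up to a positive constant (see eq.~(3.2) of \cite{DIP}),
\begin{equation}\label{pot}
\pot=\sum_a\left[\tr(X_{x_a}X_{x_a}^\dagger)+5\,\tr(X_{x_a}X_{x_a})\right].
\end{equation}
It is unchanged when $E_{6(6)}$ acts on the scalars and on $Z$ together.

\section{Gauged supergravities from invariant vectors}\label{secinv}

Let us ask which $Z$ have generators that all fix a given vector or covector. This is a linear condition, and for the moment the constraint is not imposed. Under (\ref{grad}),
\begin{equation}
\Lambda^2V=\underbrace{{\bf 16}_5}_{e\wedge S}+\underbrace{{\bf 10}_2}_{e\wedge Q}+\underbrace{{\bf 120}_2}_{\Lambda^2S}+\underbrace{{\bf 144}_{-1}+\overline{\bf 16}_{-1}}_{S\wedge Q}+\underbrace{{\bf 45}_{-4}}_{\Lambda^2Q}.
\end{equation}
The projection of $s\wedge v$ on the $\overline{\bf 16}$ is the gamma trace $s\times v$. The six components are inequivalent, so they can be tested one by one.

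\medskip\noindent{\it The covector $e^*$ is fixed if and only if $Z\in{\bf 144+45}$.}
A generator moves $e^*$ exactly when it has a part along $H$ or a part of charge $3$. For the $\bf 144$ and the $\bf 45$, Schur's lemma forbids both. Conversely, if $e^*$ is fixed, (\ref{sym}) gives $Z(e^*)=0$, which removes the ${\bf 16}_5$ and the ${\bf 10}_2$. For $Z=f\in{\bf 120}$, $v\in Q$ and $\psi\in S$, covariance gives
\begin{equation}\label{fgen}
v\circ\psi=c\,(\hat f\hat v+\hat v\hat f)\psi,\qquad \psi\circ v=c'\,\hat v\hat f\psi .
\end{equation}
By (\ref{sym}) the sum is a non--zero multiple of $\hat f\hat v\psi$, so $c'=-c\neq0$ and $X_\psi$ has a part of charge $3$. Lastly, take $m\in{\bf 45}$ and a generator $\nu$ of charge $3$. For $Z=\nu\cdot m\in S\wedge Q$ we have $X_e=[\nu,2m]$, which is in general non--zero. The $\bf 144$ cannot produce it, so the $\overline{\bf 16}$ does.

\medskip\noindent{\it The vector $e$ is fixed if and only if $Z\in{\bf 120}_2+{\bf 16}_5$.}
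Sufficiency follows again from Schur's lemma. If $e$ is fixed, (\ref{sym}) gives $X_e=2Z(e\times\cdot\,)$. This element of $\e_6$ kills $e$ and $S$, so it is zero. Hence $Z(Q^*)=0$.

\medskip\noindent{\it A vector $u$ of rank three is fixed only if $Z=0$.}
We have $X_u=2Z(u\times\cdot\,)$, so by (iii) $Z$ is determined by $X_u\in\mathfrak f_4$ and transforms in the $\bf 52$. All generators lie in $\mathfrak f_4$, and ${\bf 52}\otimes{\bf 52}$ contains no $\bf 26$. So $X_x=0$ for $x\in{\bf 26}$. As ${\bf 26}\times{\bf 26}=V^*$, (\ref{sym}) gives $Z=0$. A fixed covector of rank three would give a fixed vector of rank three through the map $\#$.

\medskip
A fixed element of rank two gives one of rank one in the dual space. Therefore a non--zero gauging either fixes $e^*$ or $e$, after a duality transformation, or fixes no non--zero element of $V$ or $V^*$. In the last case we call it {\it exceptional}. This property is unaffected by complexification.

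We now impose the constraint on $Z=\theta+m\in{\bf 144+45}$. It splits into parts $mm$, $\theta\theta$ and $\theta m$, of charges $-8$, $-2$ and $-5$. The first vanishes identically. For $\theta$ alone, covariance and (\ref{sym}) show that $X_v$ and $X_\psi$ are non--zero multiples of $\theta^{AM}v_M$ and $\psi\gamma^{[M}\theta^{N]}$. So $X_W=0$ reads
\begin{equation}\label{six}
\theta^{AM}\theta^{BN}\eta_{MN}=0,\qquad \theta^{AM}\theta^{B[N}(\gamma^{P]})_{AB}=0 ,
\end{equation}
which are the six--dimensional constraints, eq.~(3.7) of \cite{BSS}. The part of charge $-5$ in $\bf 27+1728$ is a single $\bf 144$. It must then be the condition $m\cdot\theta=0$ contained in $X_e\cdot Z=0$. This is class (A). It contains all $CSO(p,q,r)$ gaugings with $r>0$, whose contracted directions provide fixed covectors of rank one.

In class (A) one has $t\le10$. By (\ref{six}) the image $R\subset Q$ of $\theta$ is isotropic, say of dimension $r$. It is preserved by $m$, so the two--form $m$ restricted to $R^\perp$ has $R$ in its kernel. Then
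\begin{equation}\label{ten}
t=2r+{\rm rank}\,(m|_{R^\perp})\le 2r+(10-2r)=10 .
\end{equation}

Next let $Z=f+e\wedge\lambda$. Modulo $e$, the space $W$ is spanned by $\lambda$ and $\hat fS^*$. We have $X_e=0$, and by (\ref{fgen}) $X_\psi$ is proportional to $\hat f\psi$. So the constraint reads $\hat f\lambda=0$ and $\hat f^2=0$ on $S^*$. The four--form part of $\hat f^2$ is the Jacobi identity, and its scalar part is $f_{MNP}f^{MNP}$. This is class (B). Modulo generators of charge $3$, $\g$ is the adjoint algebra of the Lie algebra $(Q,f)$.

{\it Every solvable gauging is in class {\rm (A)}.} It fixes a covector, so it is in (A) or in (B). In the second case $(Q,f)$ is solvable, with centre $[Q,Q]^\perp$. If the centre is non--degenerate, $[Q,Q]$ is perfect and hence zero. So in every case there is a null central vector. The corresponding element of $Q^*$ has rank one and is fixed by $\g$.

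\section{The problem of the simple factors}\label{secsimple}

An exceptional gauge algebra is perfect, so it is not solvable. In this section and the next we study all non--solvable gaugings, working over $\CC$. Call $Z$ {\it homogeneous} if
\begin{equation}\label{hom}
h\cdot Z=Z\qquad\hbox{for some }h\in\e_6 .
\end{equation}
Along the way we show that every non--solvable gauging other than C1 is homogeneous.

Let $\s$ be a Levi subalgebra of $\g$ and $\s_1$ a simple ideal of $\s$. The projection $\pi:V\to\g\to\s_1$ embeds $\s_1^*$ as a subspace $B\subset V^*$, and
\begin{equation}\label{MC}
\beta(x\circ y)=\beta([\pi x,\pi y]),\qquad\beta\in B .
\end{equation}
On $B$, and hence on $B\times B\subset V$, the algebra $\g$ acts through $\s_1$.

Suppose first that $\s_1$ has rank at least two. By (\ref{index}), $W$ is a symplectic module of dimension at most $27-\dim\s_1$, with even index at least $\frac12I(\s_1)$. For $\mathfrak g_2$, $\so(7)$ and $\sll(5)$ there is no non--trivial symplectic module this small. For $\mathfrak{sp}(6)$ the only one has index $1<4$. Three algebras remain.

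\medskip\noindent{\it The case $\sll(4)$.}
Here $\dim W\le12$ and $I(W)\geq4$. This forces $W={\bf 6}\otimes\CC^2$, $\g=\sll(4)$ and $V={\bf 15}+2\cdot{\bf 6}$. By (\ref{sym}), $W\times W\subset\ker Z\simeq{\bf 15}$. Since $\Sym^2{\bf 6}={\bf 20'+1}$, each ${\bf 6}\otimes c$ is singular. By (iv), $\g$ is then conjugate to the standard $\so(6)\subset\sll(6)$. As $\Lambda^2V$ contains a single invariant, $Z$ is the gauging of \cite{GRW,PPV}. This is C1, and it is clearly exceptional. For a real form, the commutant of $\g$ on $W$ is either $M_2(\RR)$ or the quaternions. Accordingly $\g=\so(p,6-p)$ or $\so^*(6)$.

\medskip\noindent{\it The case $\sll(3)$.}
The modules $3({\bf 3}+\bar{\bf 3})$, ${\bf 6}+\bar{\bf 6}$ and $2\cdot{\bf 8}$ have dimension at least $12$ and index at least $6$. If $W$ contained one of them, $\g/\s_1$ would need index at least $6$ in dimension at most $7$, which is impossible. So $W\supset2({\bf 3}+\bar{\bf 3})$, and $\g/\s_1$ contains two triplets. Then $V$ consists of one octet, six triplets and one singlet.

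By (iv), $B\times B$ is non--zero. It is a quotient of $\Sym^2{\bf 8}={\bf 1+8+27}$. If it contains the octet, then $X$ maps this $\g$--submodule onto $\s_1$. So $\s_1$ is an ideal of $\g$, which is incompatible with the triplets in $\g$. Otherwise $B\times B$ is a line $\CC e$. The identity $(\beta^\#)^\#=N(\beta)\beta$ then forces $N|_B=0$, and (ii) gives $B\subset Q^*$. The orthogonal complement of $B$ in $Q^*$ provides two singlets, one too many. So $\sll(3)$ does not occur.

\medskip\noindent{\it The case $\so(5)$.}
Here $I(W)\ge4$, so $\g/\s_1$ has index at least $2$ and dimension at least $5$. Hence $\dim W\le12$. Up to singlets this gives $W=2\cdot{\bf 5}$ and $\g={\bf 10+5}$, so that
\[
V={\bf 10}+3\cdot{\bf 5}+2\cdot{\bf 1},\qquad\s=\so(5),\qquad t\le12 .
\]
We claim that $Z$ is not exceptional. Being symplectic, $W$ contains both singlets or neither. If it contains neither, the antisymmetric product on $V/W$ yields at most one singlet, so $V\circ V\ne V$. If it contains both, the radical of $\g$ is the $\bf 5$, and it acts nilpotently. An element $v$ of the radical maps the plane of singlets to ${\bf 5}\otimes\CC^2\subset W$ by $v\otimes A$, for a fixed $2\times2$ matrix $A$, and maps back by the adjoint of $A$. Its square on the singlets is proportional to $(v\cdot v)\det A$. So $\det A=0$, and $\ker A$ is fixed by $\g$.

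We can thus place $\s$ inside $\so(10)$. Since $I(Q)=4$, we have $Q=2\cdot{\bf 5}$, and $\s$ commutes with an $\so(2)\subset\so(10)$. Its charges are
\[
Q={\bf 5}_2+{\bf 5}_{-2},\qquad S={\bf 1}_{-5}+{\bf 10}_{-1}+{\bf 5}_3 .
\]
In class (B) the only invariant is $e\wedge{\bf 1}_{-5}$, whose gauge algebra is nilpotent. So $Z=\theta+m$, with $\theta\neq0$ because $m$ alone is solvable. The two invariants in $S\wedge Q$ have charges $5$ and $1$, and the first lies in the $\overline{\bf 16}$. Hence $\theta$ has charge $1$. The invariant $m$ lies in $\so(2)$, so $m\cdot\theta=0$ forces $m=0$. Thus $Z=\theta$ is homogeneous. It is also unique, so it is the complexified $CSO(5,0,1)$ gauging.

\medskip\noindent{\it The case $\sll(2)$.}
We show that either $B$ is singular, or $B\subset Q^*$ for an invariant $e$. Suppose $B\times B\ne0$, and choose a weight basis $\beta_+,\beta_0,\beta_-$ of $B$ with $e=\beta_0^\#\neq0$. As $\sll(2)$ has no cubic invariant, $\beta_0$ has rank two, and (ii) applies. By (\ref{MC}), the two--form $\beta_0(x\circ y)$ is proportional to $\beta_+\wedge\beta_-$.

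By charge counting, its restriction to $S$ depends only on the $\bf 45$ component of $Z$. Under the stabilizer $Spin(9)$ of $\beta_0$ we have ${\bf 45}={\bf 36+9}$ and $\Lambda^2S^*={\bf 36+84}$. So the restriction is an element of $\so(9)$ in the spinor representation. A non--zero element has rank at least $4$ there, because it degenerates to a long root vector, which has rank $4$. Hence $\beta_+\wedge\beta_-$ vanishes on $S$.

The $\beta_\pm$ vanish on $e$, which has weight zero. The subspace $\CC e\oplus S=\ker(e\times\cdot\,)$ is stable under the Cartan generator and the Weyl reflection of $\s_1$. Having different weights, the $\beta_\pm$ can be dependent on it only if one of them vanishes there, and then both do. So $B\subset Q^*$ and $B\times B=\CC e$, and $e$ is fixed by $\g$.

Such a gauging is in class (B). The subspace $B$ is invariant and non--degenerate, so $f=f_1+f'$, with $f_1\ne0$ supported on $B$ and $f'$ on $B^\perp$. Then $\{\hat f_1,\hat f\}=2\hat f_1^2$ is a non--zero number, and $\hat f\lambda=0$ implies $\lambda=\hat f\chi$ for some $\chi\in S^*$. The transformation of charge $3$ with parameter $\pm\chi$ removes $\lambda$. So $Z=f$ is homogeneous, with $h=H/2$.

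Under $\s_1$ the space $S$ consists of eight doublets, and $I(V)=12$. As $W\subset S$ has index $4$, we get $t=8$. Since $\dim Q=10$, the Levi factor is $\sll(2)^k$ with $k\le3$.

\section{Gauging $\sll(2)$ from eight dimensions}\label{seceight}

It remains to treat $\s_1=\sll(2)$ with $B$ singular. By (iv), $\g$ lies in the parabolic subalgebra adapted to a reduction from $D=8$. Let $E$, $F$, $C$ be the defining representations of its Levi factors $\sll(3)$, $\sll(3)$, $\sll(2)$. Then
\begin{equation}
V_0=E,\quad V_1=F\otimes C,\quad V_2=E^*\otimes F^*,\quad V_3=E\otimes C,\quad V_4=F,\qquad B=V_0^*,
\end{equation}
and a generator $H'$ acts on $V_i$ as $i-2$. The generators of degree zero form $\sll(E)\oplus\sll(F)\oplus\sll(C)\oplus\CC H'$. Those of positive degree are
\begin{equation}
\e^{(1)}=E^*\otimes F\otimes C={\rm Hom}(V_0,V_1),\qquad \e^{(2)}=E\otimes F^*,\qquad \e^{(3)}=C,
\end{equation}
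and no non--zero one annihilates $V_0$. The cubic form couples $V_i$, $V_j$, $V_k$ with $i+j+k=6$, through the obvious invariants. In particular
\[
V_0\times V_0=V_0\times V_1=0,\qquad V_1\times V_1=V_0\times V_2=V_4^*,\qquad V_1\times V_2=V_3^* .
\]

We conjugate $\s$ into degree zero. Then $\s_1$ acts on $E$ as a triplet, and on $F$ and $C$ by representations
\[
\rho_F\in\{{\bf 1+1+1},\ {\bf 2+1},\ {\bf 3}\},\qquad \rho_C\in\{{\bf 1+1},\ {\bf 2}\}.
\]
Write $Z=\sum_kZ_k$, where $Z_k$ lies in the sum of the $V_i\wedge V_j$ with $i+j=k$. Each $Z_k$ is $\s_1$--invariant, and $H'\cdot Z_k=(k-4)Z_k$. For $x\in V_i$, the generator $X^k_x$ defined by $Z_k$ has degree $i+k-6$.

\medskip\noindent{\it The components with $k\le5$.}
By (\ref{MC}), $\beta(x\circ y)$ involves only $x,y\in V_0$, and therefore only $Z_6$. So for $k\ne6$ the generators $X^k$ fix every $\beta\in B$. By section \ref{secinv}, $Z_k$ then kills $B$, has no gamma trace, and vanishes as a two--form on the annihilator of $\beta\times V^*$. This annihilator is
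\[
V_0^*\oplus V_1^*\oplus(\ker\beta\otimes F)\oplus(\beta\otimes C).
\]
Let $\beta$ vary, noting that any two vectors of $E$ lie in some $\ker\beta$. We find $Z_k=0$ for $k\le4$, and
\begin{equation}
Z_5=T+\sum_{i=1}^3(E^i\otimes a'_\alpha)\wedge(E_i\otimes c^\alpha),\qquad T\in V_1\wedge V_4=F\otimes F\otimes C,\quad a'\in F^*\otimes C .
\end{equation}
Here $E_i$, $E^i$ are dual bases and $c^\alpha$ is a basis of $C$. Split $T$ into a symmetric part $n\in\Sym^2F\otimes C$ and an antisymmetric part $a\in F^*\otimes C$. For $\beta=E^1$, the gamma trace of $T$ is a non--zero multiple of $a$. The three terms of the sum contribute equal multiples of $a'$, with signs $-,+,+$. So $a'$ is a fixed non--zero multiple of $a$.

The tensor $Z_5$ is the embedding tensor of the $D=8$ theory, whose orbits were listed in \cite{DFMR}. We derive the little that we need. As the lowest component of $Z$, it solves the constraint by itself, and it is in class (A). Its $V_2\wedge V_3$ block has rank $6\,{\rm rank}\,a$. By (\ref{ten}), $a$ has rank at most one.

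For $u\otimes c\in V_1$, the generator $X^5_{u\otimes c}$ has degree zero and fixes $B$. By covariance
\begin{equation}\label{X5}
X^5_{u\otimes c}=\kappa_0\,n_c(u\times\cdot\,)+\kappa_1\left(u\otimes a_c-\tfrac13a_c(u)\right)+\kappa_2\,a(u)\odot c\ \in\ \sll(F)\oplus\sll(C).
\end{equation}
A subscript $c$ denotes contraction with $c$, and $\sll(C)=\Sym^2C$. Eq.~(\ref{sym}) on $V_1\times V_1$ gives $\kappa_0\ne0$ and $(\kappa_1,\kappa_2)\ne(0,0)$. In fact $\kappa_2\ne0$, since otherwise $x\circ x=0$ for $x=u\otimes c$ would force $\kappa_1=0$.

If $a=0$, then $n$ is a pencil of symmetric tensors. For each member $n_c$, the operators $n_c(u\times\cdot\,)$ must preserve all members. They span $\so(3)$ if $n_c$ has rank three and $\mathfrak{iso}(2)$ if it has rank two. In both cases the only invariants in $\Sym^2F$ are the multiples of $n_c$. If all members have rank at most one, they are again proportional. So a non--zero $Z_5$ is of one of two types:
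\begin{equation}\label{types}
{\rm (I)}\ \ a=0,\quad T=n_0\otimes d;\qquad\qquad {\rm (II)}\ \ a=a_0\otimes d\ne0 .
\end{equation}
Both types single out a line $\CC d\subset C$, so $\rho_C$ is trivial.

Moreover $\rho_F\ne{\bf 3}$ when $Z_5\neq0$. In type (II) this holds because $a_0$ is invariant. In type (I) with $n_0$ of rank one or two, it holds because $n_0$ is invariant; for rank two $\rho_F$ must even be trivial. For rank three, $X^5(V_1)=\so(F)$ is a simple ideal in the degree zero part of $\g$, acting trivially on $E$. It comes from another simple factor of $\s$ and commutes with $\s_1$. So $\rho_F$ is again trivial.

\medskip\noindent{\it The components with $k=6,7$.}
These are determined by the restriction of $X^k$ to $V_0$. Suppose indeed that this restriction vanishes. For $y\in V_1$, (\ref{sym}) shows that $X^k_y$ kills $V_0$, so it is zero. Then $Z_k$ kills $V_1\times V_1=V_4^*$, which settles $k=7$. For $k=6$ the same argument now gives $X^6_y=0$ for $y\in V_2$. So $Z_6$ also kills $V_3^*$, and it vanishes.

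Choose an $\s_1$--equivariant map $\sigma\mapsto x=x_0+x_1+\cdots$ from $\s_1$ to $V$, with $X_x=\sigma$. We identify $\s_1$ with $V_0$ through $x_0$. Then $x_1=\nu x_0$ for an invariant $\nu\in\e^{(1)}$. Conjugating by $\exp(-\nu)$ sets $x_1=0$, and changes neither $\s_1$ nor $Z_5$. In degrees $0$ and $1$, the equation $X_x=\sigma$ becomes
\begin{equation}\label{X6}
X^6_{x_0}=\sigma,\qquad X^7_{x_0}+X^5_{x_2}=0 .
\end{equation}
The first equation fixes $Z_6$, up to scale, in terms of $\rho_F$ and $\rho_C$. The second gives $Z_7=0$ when $Z_5=0$. When $Z_5\ne0$, the space $V_3\wedge V_4=E\otimes F\otimes C$ has no invariant, so $Z_7=0$ again. We arrive at the normal form
\begin{equation}\label{normal}
Z=Z_5+Z_6+\xi,\qquad \xi=Z_8\in\Lambda^2F=F^* .
\end{equation}
The degree zero part of $\g$ is $\s_1+X^5(V_1)$. Any further simple factors embed in $\sll(F)\oplus\sll(C)$, so there are at most two.

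If $a=0$ there is one more condition:
\begin{equation}\label{nxi}
n_0(\xi)=0 .
\end{equation}
To see it, take the degree $3$ part of $X_{Z(\eta)}=0$ for $\eta\in V_4^*$. It reads $X^8_{Z_5(\eta)}+X^5_{Z_8(\eta)}=0$. The second term vanishes by covariance. In the first, $X^8_{u\otimes c}$ is a multiple of $\xi(u)c$, and the multiple is non--zero by (\ref{sym}).

\medskip\noindent{\it The exceptional gaugings.}
In type (II), $\g$ projects onto the Borel subalgebra $d\odot C$ of $\sll(C)$. In type (I) with $n_0$ of rank two, it projects onto $\mathfrak{iso}(2)$. In neither case is $\g$ perfect. Now let $a=0$, ${\rm rank}\,n_0\le1$ and $\rho_F\ne{\bf 3}$. Then $V_4$ contains an $\s_1$--singlet $y$ with $n_0$ a multiple of $y^2$, and $y$ is fixed by $\g$. Only three candidates survive:
\begin{equation}\label{cand}
\begin{array}{lll}
{\rm C2}: & Z=n_0\otimes d+Z_6,\quad\det n_0\ne0,\quad & \rho_F,\ \rho_C\ \hbox{trivial},\\
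{\rm C3}: & Z=Z_6, & \rho_F={\bf 3},\ \ \rho_C\ \hbox{trivial},\\
{\rm C4}: & Z=Z_6, & \rho_F={\bf 3},\ \ \rho_C={\bf 2}.
\end{array}
\end{equation}
Here $\xi=0$, by (\ref{nxi}) in the first line and by invariance in the others. Each line is a single orbit up to rescaling; in the first, the relative coefficient is absorbed by $SL(C)$.

Let us check that they exist. The invariants in $V_2\wedge V_4\oplus\Lambda^2V_3$ consist of one in $\Sym^2E$, and one more for each non--trivial $\rho$. By the injectivity shown above they are parametrized by
\[
X^6_x=z_E\,{\rm ad}\,x+z_F\,\rho_F(x)+z_C\,\rho_C(x),\qquad x\in V_0 .
\]
The tensor $\Xi(Z_6)$ is an invariant in $V_3\otimes\e^{(3)}\oplus V_4\otimes\e^{(2)}$, which has exactly one invariant for each non--trivial $\rho$. Closure on $V_0$ provides just as many independent quadrics, namely $z_F(z_F-z_E)$ and $z_C(z_C-z_E)$. These therefore exhaust the constraint, and they vanish for $z_E=z_F=z_C=1$.

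For C2, the tensor $n_0\otimes d$ is a solution by itself. Indeed its generators vanish on $F\otimes d$ by (\ref{X5}), and on $V_4$ by covariance. The mixed part of $\Xi$ is an invariant of $\so(E)\oplus\so(F)$ in $V_2\otimes\e^{(3)}\oplus V_3\otimes\e^{(2)}\oplus V_4\otimes\e^{(1)}$, and there is none. Taking $E$, $F$, $C$ real gives real forms of all three gaugings.

All three are exceptional. For C2, the Levi factor has no singlet in $V$ or $V^*$. For C3 and C4, its only singlet in $V$ is the unit matrix $z\in V_2$. This has rank three, so it cannot be fixed by $\g$, and the same holds in $V^*$.

For C2 we have $W=K=(F\otimes d)\oplus V_3\oplus V_4$. For C3 and C4, the branchings in (\ref{table}) give $I(W)=16$ and $18$. The only symplectic submodules with these indices are $4\cdot{\bf 3}$ and ${\bf 4}+2\cdot{\bf 3}$. Also $X_z\neq0$, since otherwise (\ref{sym}) would make $Z_6$ vanish on $V_0\times z=V_4^*$, contrary to $z_F\ne0$. So $K=W$ and $\dim\g=27-t$. This completes (\ref{table}) and the proof of Theorem 1.

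Reducing $D=11$ supergravity on a six--dimensional unimodular Lie algebra $\mathfrak a$ \cite{SS} gives $V=\mathfrak a+\Lambda^2\mathfrak a^*+\Lambda^5\mathfrak a^*$. For $\mathfrak a=\so(3)\oplus\so(3)$ there is no singlet, and for $\mathfrak a=\mathfrak{iso}(3)$ the only singlet has rank three. So these reductions are exceptional, and their branchings identify them with C2 and C3.

Case C4 is the reduction of $D=8$ supergravity on $SL(2,\RR)$, with a twist in both factors of $SL(3,\RR)\times SL(2,\RR)$. It is rigid. Indeed the absence of invariants and the inequality $\dim\g\ge17$ are open conditions, so every nearby solution is again of type C4. Nor is it a contraction of $SO(6)$, since a limit cannot increase $\dim\g$.

\medskip\noindent{\it Homogeneity.}
It suffices to find $h'\in\sll(F)\oplus\sll(C)$, commuting with $\s_1$, such that
\begin{equation}\label{hprime}
h'\cdot Z_5=\tfrac12Z_5,\qquad h'\cdot\xi=-\xi .
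\end{equation}
For then $h'\cdot Z_6=0$, and $h=\frac12H'+h'$ obeys (\ref{hom}).

Let $a=0$. If $\xi\ne0$, let $h'$ act on $F$ as $-\frac12$ on $\ker\xi$ and as $1$ on an $\s_1$--invariant complement. If $\xi=0$, let it act on $F$ as zero. By (\ref{nxi}), $n_0$ is an eigenvector. When $n_0\ne0$, $\rho_C$ is trivial, and the weight of $d$ can be chosen freely to achieve (\ref{hprime}).

In type (II), choose $x=u\otimes c$ with $u$ an $\s_1$--singlet, $a_0(u)\ne0$ and $c\notin\CC d$. Then $X^6_x=0$, because $\e^{(1)}$ has no singlet. By (\ref{X5}), $X^5_x$ acts invertibly on $\e^{(3)}=C$. So a conjugation in $\exp\e^{(3)}$, which changes only $\xi$, turns $X_x$ into $X^5_x$. Its semisimple part $\tau$ then leaves $Z$ invariant and commutes with $\s_1$.

Normalize $\tau$ to have eigenvectors $d,d'\in C$ with eigenvalues $1,-1$. Let $f_i\in F$ be eigenvectors, with eigenvalues $\tau_i$ of sum zero. Since $a_0\in\Lambda^2F$ has weight $-1$, we may take $\tau_3=1$. Write $T=T^+\otimes d+T^-\otimes d'$. Then $T^-$ is symmetric, and $T^+$, $T^-$, $\xi$ have weights $-1$, $1$, $0$.

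If $T^-=\xi=0$, take $h'\in\sll(C)$ with $h'd=\frac12d$. Otherwise there are only two possibilities, up to exchanging $f_1$ and $f_2$:
\[
\begin{array}{|c|c|c|c|c|}
\hline
(\tau_1,\tau_2,\tau_3) & T^+ & T^- & \xi & h'\in\sll(F)\\ \hline
(0,-1,1) & f_1f_2,\ f_2f_1 & f_1\odot f_3 & f_2\wedge f_3 & {\rm diag}(1,-\frac12,-\frac12)\\
(\frac12,-\frac32,1) & f_1f_2,\ f_2f_1 & f_1f_1 & 0 & {\rm diag}(\frac14,\frac14,-\frac12)\\ \hline
\end{array}
\]
The middle columns list the allowed components, and the last one solves (\ref{hprime}). The $\tau_i$ are distinct, so $\rho_F$ is trivial and $h'$ commutes with $\s_1$.

\section{The two--forms and the vacua of the non--semisimple gaugings}

Let us first complete the proof of Theorem 2. Solvable gaugings have $t\le10$ by (\ref{ten}), and those settled in section \ref{secsimple} have $t\le12$. In the normal form (\ref{normal}), the terms with a factor in $V_4$ contribute at most $6$ to the rank. The other terms lie in $\Lambda^2V_3$ if $a=0$, and in $(E\otimes d)\wedge V$ if $a\neq0$. They also contribute at most $6$, so $t\le12$.

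The possible Levi factors have been found above. For $\s=\so(5)$ the radical is non--zero. If $\g$ were semisimple with a factor $\sll(2)$, (\ref{index}) would give $I(V)=6$. But we found $I(V)=12$ in section \ref{secsimple}, and $I(V)\ge24$ in section \ref{seceight}, where $E$ occurs six times. So only C1 is semisimple.

We turn to Theorem 3. If $\g$ is neither solvable nor semisimple, then $Z$ is homogeneous. Eq.~(\ref{hom}) is linear in $h$, so for real $Z$ it has a real solution. Along the flow of $h$ on the scalar manifold, the potential is multiplied by $e^{-2s}$. By the usual scaling argument, it vanishes at every critical point.

For solvable $\g$ we first show that
\begin{equation}\label{pos}
\pot\ge0\qquad\hbox{on the whole scalar manifold.}
\end{equation}
Fix the scalars, and extend their metric to a Hermitian form on $V\otimes\CC$. The algebra $\g$ lies in a Borel subalgebra $\mathfrak b$, and $\mathfrak b\cap\mathfrak b^\dagger$ is a Cartan subalgebra. Let $x_a$ be a unitary basis of weight vectors, of weights $\mu_a$, and let $D_x$ be the Cartan part of $X_x$. Put $|Y|^2=\tr\,YY^\dagger$ and $\|X\|^2=\sum_a|X_{x_a}|^2$. The second term of (\ref{pot}) equals $5\sum_a\tr(D_{x_a}D_{\bar x_a})$. By the Cauchy--Schwarz inequality,
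\begin{equation}\label{CS}
\pot\ \ge\ \|X\|^2-5\sum_a|D_{x_a}|^2 .
\end{equation}

Different weight components of $Z$ contribute orthogonally to $\|X\|^2$, and $D_{x_a}$ comes only from the component of weight $-\mu_a$. In the grading (\ref{grad}) with $e=x_a$, this component is an element $m\in\Lambda^2Q$. Its generators are $X_e=D_{x_a}$ and the $X_\psi$, which have charge $-3$ and obey $X_\psi e=-X_e\psi$ by (\ref{sym}). A generator $Y$ of charge $-3$ has $|Y|^2=6|Ye|^2$, because a root vector has six entries of equal modulus in the $\bf 27$. Summing over a unitary basis of $S$,
\[
\sum_\psi|X_\psi|^2=6\,\tr_S(X_eX_e^\dagger)=4|X_e|^2 .
\]
So this component contributes exactly $5|D_{x_a}|^2$ to $\|X\|^2$. Inserting this in (\ref{CS}) proves (\ref{pos}).

Now consider a critical point of a solvable gauging, which is in class (A). By (i) we can choose the grading (\ref{grad}) orthogonal for the metric at that point, and write $Z=\theta+m$. For $x$ of charge $c$, the two parts of $X_x$ have charges $c-1$ and $c-4$. These are neither equal nor opposite, so (\ref{pot}) has no mixed term. Along the flow of $H$ the potential is thus $e^{2s}\pot(\theta)+e^{8s}\pot(m)$, and stationarity gives
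\begin{equation}
\pot(\theta)+4\pot(m)=0,\qquad \pot=-3\pot(m).
\end{equation}
The tensor $m$ is itself a solvable gauging. By (\ref{pos}), both $\pot$ and $\pot(m)$ are non--negative, so both vanish. This proves Theorem 3.

In this way the search for curved vacua of Lagrangian $D=5$ ${\cal N}=8$ supergravity is reduced to the five gauge algebras $\so(6)$, $\so(5,1)$, $\so(4,2)$, $\so(3,3)$ and $\so^*(6)$. In particular no $CSO(p,q,r)$ theory with $r>0$ has an $AdS_5$ vacuum, whatever its residual symmetry or supersymmetry. Our arguments do not decide whether the four non--compact semisimple theories have $AdS_5$ vacua.

\end{document}
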